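\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\fA}{\mathfrak A}
\newcommand{\va}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\vk}{\varkappa}

\begin{document}

\title{Regularization by noise for parabolic equations with state-dependent
delay: well-posedness and finite-dimensional attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study parabolic equations with state-dependent delay and additive white
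noise. The delay is a function of finitely many observables of the solution,
and the noise acts on these observables. A single Brownian motion can be
enough. We prove strong existence and pathwise uniqueness for every
continuous initial history and every Borel delay function. Our main result
is that the random attractor has finite fractal dimension whenever the delay
function is bounded away from zero and H\"older continuous, with any
exponent. Both statements are false without noise. The condition on the noise
cannot be dropped: we construct a scalar equation with $C^\infty$ data which
is well-posed without noise and has no strong solution with it. The dimension
bound rests on a coding argument which transfers averaging estimates from
finitely many adapted processes to all trajectories on the attractor.
\end{abstract}

\section{Introduction}

A state-dependent delay enters an evolution equation through a term
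$F(u(t-\eta(u_t)))$, where $u_t$ is the recent history of the solution.
However smooth $F$ and $\eta$ are, this term is in general not Lipschitz on
the space of continuous histories, and Driver's example \cite{Driver} shows
that uniqueness can fail there. The deterministic theory therefore works
with Lipschitz or $C^1$ histories; see \cite{HKWW,Walther} for ordinary and
\cite{CR,KR} for partial differential equations. It rests on the inequality
\begin{equation}\label{basic}
\|u(t-\eta_1)-u(t-\eta_2)\|\le {\rm Lip}(u)\,|\eta_1-\eta_2|
\end{equation}
and on the Lipschitz continuity of $\eta$. On this basis Chueshov and
Rezounenko \cite{CR} proved that parabolic equations with state-dependent
delay are well-posed and have finite-dimensional global attractors.

Three situations are out of reach of \eqref{basic}: continuous histories,
non-Lipschitz delays, and forcing by white noise. In the third no choice of
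phase space helps, since no solution is Lipschitz in time. The standard
theory of stochastic delay equations \cite{Mohammed} and the results on their
random attractors \cite{BGS,HC} do not cover this situation. Existence
results are available \cite{KW}, but we know of no result on
finite-dimensional dynamics.

We show that the third difficulty removes the first two, provided that the
noise acts on the quantities which determine the delay. Theorem~\ref{th:wp}
gives well-posedness on the whole space of continuous histories, for delay
functions which are merely Borel and may vanish. Theorem~\ref{th:attr}, the
main result, gives a random attractor of \emph{finite fractal dimension} for
H\"older delay functions which are bounded away from zero. To our knowledge
this is new even for smooth ordinary differential equations. The noise may be
arbitrarily weak and may leave all but one of the modes unforced.

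Two examples delimit these results. Without noise, an equation satisfying
all the other hypotheses can have an infinite-dimensional attractor
(Theorem~\ref{th:ex1}), so finite dimension is here an effect of the noise.
If the noise reaches the delay only through a memory term, it can destroy
strong solvability of a smooth equation covered by \cite{CR}
(Theorem~\ref{th:ex2}). Thus the theory of \cite{CR} has no stochastic
counterpart for general delay functionals.

Restoration of uniqueness by noise goes back to Zvonkin and Veretennikov
\cite{Zvonkin,Ver}; see \cite{DF} for Hilbert spaces and \cite{BHP} for
singular drifts with fixed memory. For ordinary equations with non-degenerate
noise and a delay $\rho(u(t))\ge r_0>0$, existence and uniqueness follow from
\cite{Ver} by the method of steps. If the delay vanishes, the drift is a
random field correlated with the current noise. Such fields have been treated
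under Malliavin differentiability assumptions \cite{DR}, which we do not
need. Our probabilistic tool is Davie's inequality \cite{Davie}, used in a
dyadic scheme in the spirit of \cite{Davie,Le}.

The main difficulty lies elsewhere. Davie's inequality holds along one adapted
solution, outside an exceptional set which depends on that solution. A
dimension bound needs an estimate along all trajectories on the attractor at
once, and each of them generates its own irregular drift. For equations
without delay, uniformity comes from Kolmogorov's criterion applied to
finite-dimensional initial data \cite{FGP}. Here finite dimensionality is the
very thing to be proved. We show instead that every trajectory on the
attractor is shadowed, with error $O(4^{-k})$, by one of $\exp(k^C)$ adapted
processes indexed by deterministic codes. This number is small enough for a
union bound. The argument uses the comparison of an arbitrary solution with
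one good solution, due to Catellier and Gubinelli \cite{CG}, and feedback
through determining modes \cite{FP,AOT}. It leads to a quasi-stability
estimate in the sense of \cite{CL,CR}, after which we count coverings as in
\cite{Debussche}.

\section{Model description}

In a real separable Hilbert space $H$, possibly of finite dimension, we
consider the equation
\begin{equation}\label{eq}
du+\big[Au(t)+F(u(t-\eta(u_t)))+G(u(t))\big]dt=dW(t).
\end{equation}
Here $u_t(\theta)=u(t+\theta)$ for $\theta\in[-r,0]$. The phase space is
$\cC=C([-r,0];H)$ with the supremum norm $|\cdot|_\cC$.

\begin{assumption}[Basic hypotheses]\label{as:basic}\leavevmode
\begin{itemize}
\item[\bf(A)] $A$ is a positive definite self-adjoint operator with compact
resolvent. We write $H_{1/2}=D(A^{1/2})$ and $\|v\|_{1/2}=\|A^{1/2}v\|$.
\item[\bf(F)] The mappings $F,G:H\to H$ are globally Lipschitz and have
bounded range.
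\item[\bf(W)] $W$ is a Wiener process with values in $H_{1/2}$. Its
covariance operator in $H$ is denoted by $Q$.
\item[\bf(D)] The delay has the form
\[
\eta(\va)=\rho(Y(\va)),\qquad Y(\va)=L\va(0)+M(\va)\in\R^d .
\]
Here $\rho:\R^d\to[0,r]$ is Borel and $Lv=(\langle v,l_i\rangle)_{i=1}^d$
with $l_i\in D(A)$. The memory term $M:\cC\to\R^d$ is globally Lipschitz, and
there is a globally Lipschitz $M_1:\cC\to\R^d$ such that
$\frac{d}{dt}M(u_t)=M_1(u_t)$ for every continuous $u$.
\item[\bf(N)] The $d\times d$ matrix $LQL^*$ is invertible.
\end{itemize}
\end{assumption}

An admissible memory term is $M(\va)=\int_{-r}^0k(\theta)m(\va(\theta))d\theta$
with $k\in C^1$ and $m:H\to\R^d$ Lipschitz. A constant source can be included
in $G$. The example we have in mind is a population in a bounded smooth
domain $\mathcal O$ whose maturation time depends on its total size:
\[
du+(-\Delta u+u)\,dt=b\big(u(t-\eta,x)\big)\,dt+q(x)\,dw(t),\qquad
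\eta=\rho\Big(\int_{\mathcal O}u(t,x)\,dx\Big),
\]
with the Neumann boundary condition. Here $w$ is a scalar Brownian motion,
$q\in H^1(\mathcal O)$, and $b$ is bounded and Lipschitz, as are the Nicholson
function $pse^{-|s|}$ and the Mackey--Glass function $ps/(1+|s|^n)$, $n\ge1$.
Condition (N) says only that $\int_{\mathcal O}q\,dx\ne0$.

After a linear change of coordinates in $\R^d$ we can assume that $B=LW$ is a
standard Brownian motion. With a solution $u$ we associate
\begin{equation}\label{field}
y(t)=Y(u_t),\qquad f(t,\xi)=F\big(u(t-\rho(\xi))\big),\quad\xi\in\R^d.
\end{equation}
The delay term in \eqref{eq} equals $f(t,y(t))$, and
\begin{equation}\label{y-eq}
dy=\big[R(u_t)-Lf(t,y(t))\big]dt+dB,
\end{equation}
where $R(\va)=M_1(\va)-LA\va(0)-LG(\va(0))$. Since $l_i\in D(A)$, the
operator $LA$ is bounded and $R$ is globally Lipschitz on $\cC$. If $u'$ is a
second solution with the same noise, then $z=u'-u$ and $x(t)=Y(u'_t)-y(t)$
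satisfy
\begin{equation}\label{diff}
\begin{gathered}
\dot z+Az=-\Psi+g,\qquad \dot x=-L\Psi+g_1,\\
\Psi(t)=f(t,y(t)+x(t))-f(t,y(t)),
\end{gathered}
\end{equation}
with $\|g(t)\|+|g_1(t)|\le C_0|z_t|_\cC$. We fix such a constant
$C_0\ge1+\|L\|$. Equations in $H$ are understood in the mild sense, and
$c,C$ denote positive non-random constants.

\begin{remark}
Our hypotheses on $F$ and $G$ are stronger than the growth conditions in
\cite{CR}. The generality we seek concerns the regularity of the delay and of
the solutions. Delays defined by a threshold condition do not satisfy (D)
and (N), and we do not treat them.
\end{remark}

\section{Well-posedness}

Let $Z_0(t)=\int_0^te^{-(t-s)A}dW(s)$. This process is continuous in
$H_{1/2}$; see \cite{DZ} for the standard facts on stochastic convolutions.

\begin{definition}[Solution]
Let $W$ be a Wiener process with respect to a filtration $(\cF_t)$. A
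\emph{solution} with initial history $\va\in\cC$ is a continuous adapted
process $u$ such that $u_0=\va$ and, almost surely, for all $t\ge0$,
\[
u(t)=e^{-tA}\va(0)-\int_0^te^{-(t-s)A}\big[F(u(s-\eta(u_s)))+G(u(s))\big]ds
+Z_0(t).
\]
It is \emph{strong} if it is adapted to the completed filtration of $W$.
\end{definition}

\begin{theorem}\label{th:wp}
Under Assumption~\ref{as:basic}, equation \eqref{eq} has a strong solution
for every $\va\in\cC$. Any two solutions with the same filtration, noise and
initial history coincide almost surely. If $\va^n\to\va$ in $\cC$, then the
corresponding solutions converge in probability, uniformly on bounded time
intervals.
\end{theorem}

\begin{proof}
\emph{Step 1: localization.} Let $u^1,u^2$ be two solutions and
$y^i(t)=Y(u^i_t)$. Fix $K$ and let $\tau=\inf\{t:\|Z_0(t)\|_{1/2}\ge K\}$. It
suffices to prove that $u^1=u^2$ up to time $\tau$. The constants below may
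depend on $K$ and $\va$. By (F),
\[
\|u^i(t)\|\le C,\qquad \|u^i(t)\|_{1/2}\le C(1+t^{-1/2}),\qquad 0<t\le\tau .
\]
Put $u(t)=u^1(t\wedge\tau)$, $z(t)=(u^2-u^1)(t\wedge\tau)$,
$x(t)=(y^2-y^1)(t\wedge\tau)$ and $y(t)=y^1(t\wedge\tau)+B(t)-B(t\wedge\tau)$.
Define $f$ and $\Psi$ from these processes as in \eqref{field} and
\eqref{diff}. Then $x$ and $y-B$ have non-random Lipschitz constants, and the
equations in \eqref{diff} hold for $t<\tau$.

For $J=[a,b]\subset[0,1]$ write
\[
|J|=b-a,\qquad \langle J\rangle=\int_Jt^{-1/2}dt,\qquad
o_J=\sup_{t\in J}\|u(t)-u(a)\|.
\]
We use the mild formula started at $a$, the bound
$\|(e^{-sA}-1)v\|\le\min\{\|v\|,s^{1/2}\|v\|_{1/2}\}$ and the maximal
inequality for stochastic convolutions. They give
\begin{equation}\label{osc}
\E[o_J^2\,|\,\cF_a]^{1/2}\le C(|J|/b)^{1/2}\le C|J|^{-1/2}\langle J\rangle .
\end{equation}
Let $\|\cdot\|_2$ be the norm of $L^2(\Omega)$. Working in the
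complexification of $H$, we set
\[
S_J(\Psi)=\sup_{\lambda\in\R}\Big\|\sup_{t\in J}\Big\|\int_a^t
e^{i\lambda sA}\Psi(s)\,ds\Big\|\,\Big\|_2 .
\]
This quantity is subadditive in $J$ and in $\Psi$. For $t\ge0$ we have
$e^{-tA}=\int_\R e^{-i\lambda tA}\frac{d\lambda}{\pi(1+\lambda^2)}$. Hence, as
in the dilation argument of \cite{HS},
\begin{equation}\label{dil}
\Big\|\sup_{t\le b}\Big\|\int_0^te^{-(t-s)A}\Psi(s)\,ds\Big\|\,\Big\|_2
\le S_{[0,b]}(\Psi).
\end{equation}

\emph{Step 2: the dyadic estimate.} Let $N$ be a large integer, let
$\vk\in(0,1)$ be a constant to be chosen, and put $\ell=(\vk/N)^2$. For
$I_j=[j\ell,(j+1)\ell]\subset[0,1]$ define the finite numbers
\[
\delta_j=\Big\|\sup_{t\le(j+1)\ell}\|z(t)\|\Big\|_2,\qquad
X_j=\sup_{[a,b]\subset I_j}\frac{\|x(b)-x(a)\|_2}{(b-a)^{1/2}} .
\]
Note that $\|x(t)\|_2\le C\delta_j$ on $I_j$. We claim that for $J\subset I_j$
\begin{equation}\label{dyadic}
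S_J(\Psi)\le C\big(\delta_j|J|^{1/2}+N\delta_j\langle J\rangle+NX_j|J|
+2^{-N/2}|J|^{1/2}\big),
\end{equation}
with $C$ independent of $N$ and $\vk$.

The field $f^a(t,\xi)=F\big(u((t-\rho(\xi))\wedge a)\big)$ is
$\cF_a$-measurable. Divide $J$ into $2^n$ equal parts, let $t_n$ be the left
end of the part containing $t$, and put
\[
\Psi_n(t)=f^{t_n}(t,y(t)+x(t_n))-f^{t_n}(t,y(t)).
\]
By Lemma~\ref{le:lusin}, $\Psi_n(t)\to\Psi(t)$ in probability for each $t>0$.
So $S_J(\Psi-\Psi_n)\to0$ by bounded convergence. Davie's inequality
(Theorem~\ref{th:davie}) gives $S_J(\Psi_0)\le C\delta_j|J|^{1/2}$.

Let $J'=[a,b]$ be one of the $2^n$ parts and let $m$ be its midpoint. Then
$\Psi_{n+1}-\Psi_n$ vanishes on $[a,m)$, and on $[m,b)$ it equals
$\Phi'+\Phi''$, where
\begin{align*}
\Phi'&=f^m(t,y+x(m))-f^m(t,y+x(a)),\\
\Phi''&=(f^m-f^a)(t,y+x(a))-(f^m-f^a)(t,y).
\end{align*}
We have $\|f^m-f^a\|\le Co_{[a,m]}$. Theorem~\ref{th:davie} on $[m,b]$,
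followed by \eqref{osc}, yields
\[
S_{[m,b]}(\Phi')\le C|J'|^{1/2}\|x(m)-x(a)\|_2,\qquad
S_{[m,b]}(\Phi'')\le C\delta_j\langle J'\rangle .
\]
Summing over $J'$ we get
$S_J(\Psi_{n+1}-\Psi_n)\le C(X_j|J|+\delta_j\langle J\rangle)$, which we use
for $n<N$. For $n\ge N$ we use instead $|x(m)-x(a)|\le C|J'|$ and the trivial
bound
\[
S_{[m,b]}(\Phi'')\le C|J'|\,\|o_{J'}\|_2\le C|J'|^{1/2}\langle J'\rangle .
\]
They give $S_J(\Psi_{n+1}-\Psi_n)\le C2^{-n/2}|J|^{1/2}$. This proves
\eqref{dyadic}.

\emph{Step 3: uniqueness.} Let $k_j=\ell^{1/2}+N\langle I_j\rangle$, so that
$k_j\le3\vk$. For $J=[a,b]\subset I_j$ we have
$\langle J\rangle\le2(|J|/\ell)^{1/2}\langle I_j\rangle$ and, by \eqref{diff},
$\|x(b)-x(a)\|_2\le CS_J(\Psi)+C|J|\delta_j$. Thus \eqref{dyadic} implies
\[
\ell^{1/2}X_j\le Ck_j\delta_j+C\vk\,\ell^{1/2}X_j+C2^{-N/2}\ell^{1/2}.
\]
For small $\vk$ we absorb the middle term, and then \eqref{dyadic} gives
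$S_{I_j}(\Psi)\le Ck_j\delta_j+C2^{-N/2}\ell^{1/2}$. By \eqref{diff} and
\eqref{dil},
\[
\delta_j\le C\sum_{i\le j}k_i\delta_i+C2^{-N/2}\ell^{-1/2}.
\]
Now fix $\vk$ so small that also $Ck_j\le1/2$. If $(j+1)\ell\le t_*\le1$, then
$\sum_{i\le j}k_i\le Nt_*/\vk+2N\sqrt{t_*}$. The discrete Gronwall lemma gives
\[
\delta_j\le CN2^{-N/2}\exp\big(CN\sqrt{t_*}\big).
\]
For a small fixed $t_*$ the right side tends to zero as $N\to\infty$. Hence
$z=0$ on $[0,t_*]$. The argument can be restarted at $t_*,2t_*,\dots$ with the
same constants, so $z\equiv0$.

\emph{Step 4: existence and continuous dependence.} Let $u^n$ solve
\eqref{eq} with the whole delay term evaluated at the time $(t-1/n)_+$ instead
of $t$. On successive intervals of length $1/n$ this term is already known, so
$u^n$ exists and is adapted to $W$. By (A) and (F), the functions
$u^n-e^{-tA}\va(0)-Z_0$ lie in a fixed compact subset of $C([0,\infty);H)$.

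For any two subsequences, the triples $(u^{n_k},u^{m_k},W)$ are therefore
tight. Pass to an almost surely convergent Skorokhod representation of a
subsequence. The process $Y(u^n_t)$ is a Brownian motion plus a drift bounded by
$C(1+\sup_{s\le t}\|Z_0(s)\|)$, so Lemma~\ref{le:lusin} allows us to pass to the
limit in the delay term. The limit consists of two solutions and a Wiener
process with respect to their joint filtration. By Step 3 the two solutions
coincide. By the criterion of Gy\"ongy and Krylov \cite[Lemma 1.1]{GK}, this
means that $u^n$ converges in probability on the original space. By
Lemma~\ref{le:lusin} again, the limit is a strong solution. The same argument,
applied to the pairs of solutions with histories $\va^n$ and $\va$, proves the
last assertion.
\end{proof}

\section{Long time dynamics}

In this section we add the following hypothesis.

\begin{assumption}\label{as:hold}
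The function $\rho$ is H\"older continuous on $\R^d$ with some exponent
$\nu\in(0,1]$, and $\rho\ge r_0>0$.
\end{assumption}

We work on the two-sided Wiener space with its ergodic shifts $\vartheta_t$.
The $\sigma$-field $\cF_t$ is generated by the increments of $W$ before time
$t$. Let
\[
Z(t,\omega)=Z(0,\vartheta_t\omega)=\int_{-\infty}^te^{-(t-s)A}dW(s).
\]
This stationary Gaussian process satisfies
$\E\|Z(t)-Z(s)\|^2\le|t-s|\,{\rm tr}\,Q$. By the theorems of Kolmogorov and
Fernique, its $C^{1/3}$ norm on a unit interval has a Gaussian tail.

For fixed $\omega$, a \emph{trajectory} starting at time $t_0$ is a function
$u\in C([t_0-r,\infty);H)$ such that $v=u-Z$ solves
\[
\dot v+Av+F(u(t-\eta(u_t)))+G(u(t))=0,\qquad t>t_0 .
\]
No adaptedness is required. Almost every path of a solution from
Theorem~\ref{th:wp} is a trajectory. For $\mathcal B\subset\cC$, let
$S(t,\omega)\mathcal B$ be the set of segments $u_t$ of all trajectories
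starting at time $0$ with $u_0\in\mathcal B$. A trajectory is \emph{complete}
if it is defined on $\R$ and $v$ is bounded. We put
\[
\fA(\omega)=\{u_0:\ u\text{ is a complete trajectory}\}.
\]

\begin{theorem}\label{th:attr}
Under Assumptions~\ref{as:basic} and \ref{as:hold} there is a non-random
$D<\infty$ such that the following holds almost surely.
\begin{itemize}
\item[\bf(a)] $\fA$ is a random attractor (cf.\ \cite{CF}). That is,
$\fA(\omega)$ is a nonempty compact subset of $\cC$, measurable in $\omega$,
with $S(t,\omega)\fA(\omega)=\fA(\vartheta_t\omega)$ for $t\ge0$, and for
every bounded $\mathcal B\subset\cC$
\[
\lim_{t\to\infty}\ \sup\big\{{\rm dist}_\cC(\va,\fA(\omega)):\
\va\in S(t,\vartheta_{-t}\omega)\mathcal B\big\}=0 .
\]
\item[\bf(b)] On $\fA(\omega)$ the mappings $S(t,\omega)$ are single-valued
and Lipschitz in the norm of $\cC$.
\item[\bf(c)] The fractal dimension of $\fA(\omega)$ in $\cC$ is at most $D$.
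\end{itemize}
\end{theorem}

The proof occupies the rest of this section.

\subsection{Existence of a random attractor}

By (F), along any trajectory the function $v(t)-e^{-(t-t_0)A}v(t_0)$ is
bounded in $H_{1/2}$ and $\frac12$-H\"older in $H$, with non-random constants.
The delay term is now continuous on $\cC$. So Schauder's theorem gives a
trajectory for every $\omega$ and every initial history.

Since $Z$ grows subexponentially, the Arzel\`a--Ascoli theorem shows that any
sequence of trajectories starting from $\mathcal B$ at times $t_n\to-\infty$
has a subsequence which converges locally uniformly to a complete trajectory.
Thus $\fA(\omega)$ is nonempty and attracting. The same compactness shows that
$\fA$ is compact and depends upper semicontinuously on $Z\in C(\R;H)$. In
particular it is measurable. A trajectory starting in $\fA(\omega)$ can be
joined to the past of a complete trajectory, which gives invariance. This
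proves (a).

On complete trajectories $\|v(t)\|\le C$. Hence ${\rm diam}\,\fA(\omega)\le C$,
and we can fix a non-random $R_0\ge1$ such that $|Y(u_t)-Y(u'_t)|\le R_0$ for
all complete trajectories $u,u'$ with the same $\omega$. Almost surely,
\eqref{y-eq} and \eqref{diff} hold for all trajectories simultaneously.

\subsection{Quasi-stability near a regular path}

We set
\[
\alpha=\nu/3,\qquad \gamma=\tfrac12+\tfrac\alpha8,\qquad T=r+1 .
\]

\begin{definition}[Regular pair]
Let $f(t,\xi)$ be a bounded continuous $H$-valued field, $y$ a piecewise
continuous path in $\R^d$, and $\Lambda\ge1$. The pair $(f,y)$ is
\emph{$\Lambda$-regular} on an interval $I$ if
\[
\Big\|\int_s^t\big[f(\sigma,y(\sigma)+\xi)-f(\sigma,y(\sigma)+\xi')\big]
d\sigma\Big\|\le\Lambda(t-s)^\gamma|\xi-\xi'|
\]
for all $[s,t]\subset I$ and $|\xi|,|\xi'|\le R_0$.
\end{definition}

The next statement is deterministic. In it $\Pi$ is the finite-rank spectral
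projection of $A$ onto the eigenvalues below $\mu$. It is important that $\mu$
does not depend on $\Lambda$.

\begin{proposition}[Quasi-stability]\label{pr:qs}
There are constants $\mu\ge3$ and $\vk\in(0,1)$ with the following property.
Let $t_i=t_0+i\ell$, $0\le i\le n$. Let $(f,y)$ be $\Lambda$-regular on each
cell $[t_i,t_{i+1}]$, where $\Lambda\ell^\gamma\le\vk$. Let
$z\in C([t_0-r,t_n];H)$, and let $x$ be Lipschitz on each $[t_i,t_{i+1})$ with
$|x|\le R_0$. Define $\Psi$ as in \eqref{diff}. Assume that on each cell
\begin{gather*}
\dot z+Az=-\Psi+g+h_i,\qquad \dot x=-L\Psi+g_1,\\
\|g\|+|g_1|\le C_0(|z_t|_\cC+\ep),\qquad |x(t_i)|\le\ep,\qquad
\|h_i+\mu\Pi z(t_i)\|\le\ep,
\end{gather*}
where $h_i\in H$ and $\ep\ge0$. Then for $t\in[t_0,t_n]$
\begin{align}
|z_t|_\cC&\le2|z_{t_0}|_\cC+\ep/\ell,\label{qs1}\\
|z_t|_\cC&\le\tfrac14|z_{t_0}|_\cC+\ep/\ell\qquad\text{if }t\ge t_0+T.
\label{qs2}
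\end{align}
Moreover, $|x|\le C(|z_{t_0}|_\cC+\ep/\ell)$ on $[t_0,t_n)$.
\end{proposition}

\begin{proof}
The constants in this proof do not depend on $\mu$, $\Lambda$, $\ell$ or $n$.
Let $\delta=\sup_{[t_0-r,t_n]}\|z\|$. Fix a cell and let $[x]$ be the
$\gamma$-H\"older seminorm of $x$ on it. For $[s,t]$ in this cell, approximate
$\int_s^t\Psi$ by freezing $x$ at the left ends of $2^k$ equal subintervals.
By regularity, the approximation with $k=0$ has norm at most
$\Lambda(t-s)^\gamma|x(s)|$, and consecutive approximations differ by at most
$2^{k(1-2\gamma)}\Lambda[x](t-s)^{2\gamma}$. Since $\gamma>1/2$, we obtain the
Young-type estimate
\[
\Big\|\int_s^t\Psi\Big\|\le C\Lambda(t-s)^\gamma\big(\ep+\ell^\gamma[x]\big).
\]
The equation for $x$ now gives
$\ell^\gamma[x]\le C\vk(\ep+\ell^\gamma[x])+C\ell(\delta+\ep)$. For small $\vk$
it follows that, on the cell,
\begin{equation}\label{cell}
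|x|\le C(\ep+\ell\delta),\qquad
\Big\|\int_s^t\Psi\Big\|\le C\Big(\frac{t-s}{\ell}\Big)^\gamma(\ep+\ell\delta).
\end{equation}

Put $A_\mu=A+\mu\Pi$, so that $A_\mu\ge\mu$. Once $\mu$ is chosen, we decrease
$\vk$ so that $\mu^2\ell\le1$. From the equation for $z$, the bound
$\|A\Pi\|\le\mu$ and \eqref{cell} we get
$\|\Pi(z(t)-z(t_i))\|\le C(\mu\ell\delta+\ep)$ on the cell. Therefore
\[
\dot z+A_\mu z=-\Psi+g_2,\qquad \|g_2\|\le C(\delta+\ep/\ell).
\]
For $t$ in the cell, integration by parts gives
\[
\int_{t_i}^te^{-(t-s)A_\mu}\Psi(s)\,ds=e^{-(t-t_i)A_\mu}\int_{t_i}^t\Psi
+\int_{t_i}^tA_\mu e^{-(t-s)A_\mu}\Big(\int_s^t\Psi\Big)ds .
\]
By \eqref{cell} and $\|A_\mu e^{-sA_\mu}\|\le1/s$, the norm of this expression
is at most $C(\ep+\ell\delta)$. The contribution of each cell then decays at
the rate $\mu$, and $\sum_{k\ge0}e^{-\mu k\ell}\le C/(\mu\ell)$. Hence
\[
\|z(t)\|\le e^{-\mu(t-t_0)}\|z(t_0)\|+\frac{C_1}{\mu}\,(\delta+\ep/\ell),
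\qquad t\in[t_0,t_n].
\]
Take $\mu=\max\{3,16C_1\}$. Then
$\delta+\ep/\ell\le\frac{16}{15}(|z_{t_0}|_\cC+\ep/\ell)$, which gives
\eqref{qs1} and, by \eqref{cell}, the bound on $x$. Since
$e^{-3}+\frac1{15}<\frac14$, we also get \eqref{qs2}.
\end{proof}

\subsection{Regularity of all complete trajectories}

Let $\chi$ be a smooth compactly supported probability density on $\R^d$ and
let $\chi_j=2^{jd}\chi(2^j\cdot)$. For a field $f$ put $f_0=\chi_0*f$ and
$f_j=(\chi_j-\chi_{j-1})*f$ for $j\ge1$, with convolution in $\xi$. Define
\[
\Theta_j(f,y;I)=\sup_{[s,t]\subset I,\ |\xi|\le R_0}(t-s)^{-\gamma}
\Big\|\int_s^t\nabla f_j(\sigma,y(\sigma)+\xi)\,d\sigma\Big\| .
\]
Since $f=\sum_jf_j$, the pair $(f,y)$ is $\Lambda$-regular on $I$ whenever
$\Lambda\ge1+\sum_j\Theta_j(f,y;I)$. We first estimate $\Theta_j$ along one
adapted process.

\begin{lemma}\label{le:one}
Let $K,\lambda\ge1$ and let $I=[a,a+\ell]$ with $K^2\ell\le1$. Let $f$ be a
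continuous $\cF_a$-measurable field on $I\times\R^d$, and let $y$ be an adapted
process with $dy=\beta\,dt+dB$ on $I$. Then outside an event of probability at
most $Ce^{-c\lambda^2}$ the following is true: if
$\|f(t,\cdot)\|_{C^\alpha}\le K$ and $|\beta(t)|\le K$ on $I$, then
\[
\Theta_j(f,y;I)\le C\lambda K2^{-j\alpha/2}\qquad\text{for all }j\ge0 .
\]
\end{lemma}

\begin{proof}
Replace $f$ by zero on the $\cF_a$-measurable event where its bound fails, and
truncate $\beta$. We can then assume that both bounds always hold. So
$\|f_j\|\le CK2^{-j\alpha}$, $\|\nabla f_j\|\le CK2^j$ and
$\|\nabla^2f_j\|\le CK4^j$. For fixed $s,t,\xi$, Theorem~\ref{th:davie} shows
that
\begin{equation}\label{net}
\Big\|\int_s^t\nabla f_j(\sigma,y(\sigma)+\xi)\,d\sigma\Big\|
\le C\lambda(1+j)K2^{-j\alpha}(t-s)^{1/2}
\end{equation}
outside an event of probability $Ce^{-c(\lambda^2+j^2)}$. Let $s,t$ run over
the nodes of the partition of $I$ into $2^{8j}$ equal parts, and let $\xi$ run
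over a $2^{-8j}$-net of the ball $|\xi|\le R_0$. There are at most $C2^{Cj}$
choices. So \eqref{net} holds for all of them and all $j$ outside an event of
probability $Ce^{-c\lambda^2}$.

Moving $\xi$ to the net changes the integral by at most $CK2^{-6j}(t-s)$.
Shrinking $[s,t]$ to the largest interval between nodes changes it by at most
$CK2^j\min\{t-s,2^{-8j}\}\le CK2^{-3j}(t-s)^{1/2}$. Hence \eqref{net} holds for
all $s,t,\xi$. Finally we take the geometric mean of \eqref{net} and the
trivial bound $CK2^j(t-s)$, with weights $1-\alpha/4$ and $\alpha/4$. As
$\alpha\le1/3$, the result is at most
$C\lambda K(1+j)2^{-2j\alpha/3}(t-s)^\gamma$.
\end{proof}

The central step of the proof is the following assertion.

\begin{proposition}[Uniform regularity]\label{pr:reg}
There is a random variable $\Lambda_*\ge1$ with finite moments of all orders
such that, almost surely, for \emph{every} complete trajectory $u$ the pair
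\eqref{field} is $\Lambda_*$-regular on $[0,T]$.
\end{proposition}

\begin{proof}
\emph{Step 1: codes.} Fix an integer $m\ge32/\alpha$. For a large integer $k$
put
\[
\ell=Tk^{-m},\qquad \ep=4^{-k}\ell,
\]
and divide $[-kT,T]$ into $(k+1)k^m$ cells $[t_i,t_{i+1}]$ of length $\ell$.
Choose $\ep$-nets of minimal size in the ball of radius $k^2$ in $\R^d$ and in
the ball of radius $k$ in $\Pi H$. A \emph{code} assigns to each cell a pair
$(y_i,h_i)$ of points of these nets. The number of codes is at most
$\exp(Ck^{m+2})$.

Fix $n$ with $k^22^{-n\alpha}\le\ep$. For each code we define
$\tilde u=Z+\tilde v$ and $\tilde y$ as follows. Let $\tilde v=0$ for
$t\le-kT$, and let
\[
\tilde f(t,\xi)=F\big(\tilde u(t-\rho(\xi))\big),\qquad \hat f=\chi_n*\tilde f.
\]
On $[t_i,t_{i+1})$ we solve
\begin{gather*}
\dot{\tilde v}+A\tilde v+\hat f(t,\tilde y)+G(\tilde u)=-h_i,\\
d\tilde y=\big[R(\tilde u_t)-L\hat f(t,\tilde y)\big]dt+dB,\qquad
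\tilde y(t_i)=y_i .
\end{gather*}
The function $\tilde v$ is continuous, while $\tilde y$ is reset at each node.
The coefficients are globally Lipschitz in
$(\tilde u_t,\tilde y)\in\cC\times\R^d$. So this system has a unique solution
for each $\omega$, and since the code is deterministic, the solution is
adapted. For large $k$ we have $\ell\le r_0$, and then the restriction of
$\tilde f$ to the $i$th cell is $\cF_{t_i}$-measurable.

\emph{Step 2: all codes are regular.} Outside an event of probability
$Ce^{-ck^2}$, the $C^{1/3}$ norm of $Z$ on $[-kT-r,T]$ is at most $k$. Then for
every code the $C^{1/3}$ norm of $\tilde u$ is at most $Ck$. Consequently
$\|\tilde f(t,\cdot)\|_{C^\alpha}$ and the drift of $\tilde y$ are bounded by
$K=Ck$, and $\|\hat f-\tilde f\|\le\ep$ for large $k$.

Apply Lemma~\ref{le:one} with $\lambda=k^{m/2+2}$ to every code and every
cell. The total exceptional probability is at most
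$\exp(Ck^{m+2}-ck^{m+4})$. We obtain an event $\Omega_k$ with
$\PP(\Omega_k^c)\le Ce^{-ck^2}$ on which the bounds just stated hold and
\begin{equation}\label{codes}
\Theta_j(\tilde f,\tilde y;[t_i,t_{i+1}])\le Ck^{m/2+3}\,2^{-j\alpha/2}
\end{equation}
for all codes and all $i,j$. Thus every coded pair is $\Lambda$-regular on
every cell with $\Lambda=Ck^{m/2+3}$. For large $k$,
\[
\Lambda\ell^\gamma\le Ck^{3-m\alpha/8}\le C/k\le\vk .
\]

\emph{Step 3: shadowing.} Fix $\omega\in\Omega_k$ and a complete trajectory
$u$, and let $(f,y)$ be its pair \eqref{field}. We choose a code cell by cell.
Write $z=u-\tilde u$ and $x=y-\tilde y$. The value $z(t_i)$ depends only on the
part of the code already chosen. We select $y_i$ and $h_i$ so that
\begin{equation}\label{choice}
|y(t_i)-y_i|\le\ep,\qquad \|h_i+\mu\Pi z(t_i)\|\le\ep .
\end{equation}
Let us check by induction that this is possible and that
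Proposition~\ref{pr:qs} applies, with the reference pair $(\tilde f,\tilde y)$.
Initially $|z_{-kT}|_\cC\le C$. If the proposition applies up to $t_i$, then
$\|z(t_i)\|\le C$ by \eqref{qs1}. Also $|y(t_i)|\le Ck$. So \eqref{choice} can
be satisfied for large $k$. On the next cell $|z_t|_\cC\le Ck$, and therefore
$|x|\le\ep+Ck\ell\le R_0$. Finally,
\[
f(t,y)-\hat f(t,\tilde y)=\big[\tilde f(t,\tilde y+x)-\tilde f(t,\tilde y)\big]
+(f-\tilde f)(t,y)+(\tilde f-\hat f)(t,\tilde y),
\]
and the last two terms are bounded by ${\rm Lip}(F)|z_t|_\cC$ and $\ep$. So $z$
and $x$ satisfy the required equations, and the induction is complete.

Now apply \eqref{qs2} on $k$ successive intervals of length $T$, and then the
other two bounds of the proposition on $[0,T]$. Since $\ep/\ell=4^{-k}$, we get
\begin{equation}\label{shadow}
\sup_{[-r,T]}\|u-\tilde u\|+\sup_{[0,T)}|y-\tilde y|\le C4^{-k}.
\end{equation}
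The chosen code depends on $\omega$ and $u$. This is harmless, because
\eqref{codes} holds for all codes.

\emph{Step 4: transfer.} By \eqref{shadow} and (F), for $t\in[0,T)$,
\[
\|\nabla f_j(t,y(t)+\xi)-\nabla\tilde f_j(t,\tilde y(t)+\xi)\|\le C4^{j-k}.
\]
The interval $[0,T]$ consists of $k^m$ cells. So \eqref{codes} gives, on
$\Omega_k$ and for every complete trajectory,
\begin{equation}\label{transfer}
\Theta_j(f,y;[0,T])\le Ck^{2m+3}\,2^{-j\alpha/2}+C4^{j-k},\qquad j\ge0 .
\end{equation}
All of this holds for $k$ above a non-random threshold. Let $k_0(\omega)$ be the
least integer above this threshold such that $\omega\in\Omega_k$ for all
$k\ge k_0$. It has finite moments of all orders. For each $j$ use
\eqref{transfer} with $k=k_0+2j$. Summing over $j$ we find
$\sum_j\Theta_j(f,y;[0,T])\le Ck_0^{2m+3}$. So we can take
$\Lambda_*=1+Ck_0^{2m+3}$.
\end{proof}

\subsection{Dimension}

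Let $N=N(\omega)$ be the least positive integer with
$\Lambda_*(T/N)^\gamma\le\vk$. It has finite moments of all orders. Put
$t_i=iT/N$. To a complete trajectory $u$ we assign the vector
\[
\mathcal Du=\big(Y(u_{t_i}),\ \mu\Pi u(t_i)\big)_{0\le i<N}.
\]
It lies in a space of dimension at most $CN$, which we equip with the maximum
of the norms of the components.

Let $u,u'$ be complete trajectories and $z=u'-u$. By \eqref{diff} and
Proposition~\ref{pr:reg}, we can apply Proposition~\ref{pr:qs} with $h_i=0$
and $\ep=|\mathcal Du-\mathcal Du'|$. This gives
\begin{equation}\label{squeeze}
|z_T|_\cC\le\tfrac14|z_0|_\cC+N\,|\mathcal Du-\mathcal Du'| .
\end{equation}
We can also apply it on a single cell, with $\ep=C|z_{t_i}|_\cC$. Then
\eqref{qs1} gives $|z_t|_\cC\le CN|z_{t_i}|_\cC$ on that cell. Consequently
\begin{equation}\label{lip}
\sup_{t\in[0,T]}|z_t|_\cC+|\mathcal Du-\mathcal Du'|\le(CN)^N|z_0|_\cC .
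\end{equation}
Applying \eqref{lip} to $\vartheta_{nT}\omega$, $n\ge0$, we obtain
assertion (b).

Consider a family of complete trajectories whose segments at time $0$ form a
set of diameter at most $\delta$. By \eqref{lip}, its image under $\mathcal D$
can be split into at most $\exp(CN^3)$ sets of diameter at most $\delta/(4N)$.
By \eqref{squeeze}, each of the corresponding subfamilies has diameter at most
$\delta/2$ at time $T$.

Start at time $-kT$ with the family of all complete trajectories, which has
diameter at most $C$, and repeat this splitting $k$ times. We find that
$\fA(\omega)$ is covered by
\[
\exp\Big(C\sum_{n=1}^kN(\vartheta_{-nT}\omega)^3\Big)
\]
sets of diameter at most $C2^{-k}$. By Birkhoff's ergodic theorem,
$\dim_f\fA(\omega)\le C\,\E N^3<\infty$ almost surely. This proves (c) and
finishes the proof of Theorem~\ref{th:attr}. \qed

\section{The role of the non-degeneracy condition}

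Both examples below satisfy Assumptions~\ref{as:basic} and \ref{as:hold} with
the single exception of (N). In the first $Q=0$, and in the second $L=0$.

\subsection{An infinite-dimensional attractor without noise}

\begin{theorem}\label{th:ex1}
For every $\nu\in(0,1)$ there is an equation \eqref{eq} in $H=\R^2$, with a
$\nu$-H\"older function $\rho$, whose attractor for $W=0$ contains topological
cubes of every dimension. For $W=(0,\sigma w)$, with $w$ a Brownian motion and
any $\sigma\ne0$, its random attractor has finite fractal dimension.
\end{theorem}

\begin{proof}
Write $u=(p,y)$, and take $A=I$, $r=2$, $Lu=y$, $M=0$. Choose $F,G$ satisfying
(F) such that $F(u)=(0,p)$ and $G(u)=-u-(p,e^{-1}p)$ on $[-1,1]^2$. Let
\[
\rho=1+g,\qquad g(y)=\min\{1,{\rm dist}(y,E)\}^\nu,\qquad
E=\{0\}\cup\{2^{-n}:n\ge1\}.
\]
The second assertion follows from Theorem~\ref{th:attr}.

Let $W=0$. A function $(e^t,y(t))$ with $0\le y\le1$ solves the equation for
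$t\le0$ precisely when
\[
\dot y=e^{t-1}\big(1-e^{-g(y)}\big).
\]
Every such solution extends to a complete trajectory. The function $y$ can
rest at any point of $E$ for any length of time. By separation of variables,
for $t\in[-1,0]$ it can cross the gap $[2^{-n-1},2^{-n}]$ in time
$O(2^{-n(1-\nu)})$. Given $k$, take $k$ consecutive and sufficiently short
gaps. The times at which $y$ enters them can be chosen independently in $k$
disjoint closed subintervals of $(-1,0)$. This defines a continuous injection
of a $k$-dimensional cube into the attractor.
\end{proof}

\subsection{Loss of strong solutions caused by noise}

The next example is of the type discovered by Tsirelson \cite{Tsirelson}, but
its data are smooth. The delayed time $t-\eta$ repeatedly stops at a point which
depends on the solution. At each stop the equation reads one value of a
Brownian-like path, and this turns a discrepancy $\delta$ into one of order
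$\sqrt\delta$. A similar mechanism splits trajectories in rough random velocity
fields \cite{LR}.

\begin{theorem}\label{th:ex2}
There are $F\in C_b^\infty(\R)$, a $C^\infty$ functional
$\eta:C([-6,0];\R)\to[\frac14,6]$ with bounded derivatives of all orders, and a
history $\va\in C^\infty([-6,0])$ such that the problem
\begin{equation}\label{ex}
du+\big[u(t)+F(u(t-\eta(u_t)))\big]dt=dw,\qquad u_0=\va,\qquad t\in[0,2],
\end{equation}
has no strong solution. On a suitable filtered space it has two solutions which
are driven by the same Brownian motion and are almost surely different.
\end{theorem}

Without the noise, \eqref{ex} is well-posed by \cite{CR}.

\begin{proof}
\emph{Step 1: the data.} Let $F(x)=x$ for $|x|\le1$. Let $\va=0$ on $[-1,0]$
and $\va(\theta)=\theta+5$ on $[-6,-2]$. Take a smooth probability density
$\kappa$ supported in $(-6,-4)$ with mean $-5$, and $\zeta\in C_b^\infty(\R)$
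with $\zeta(x)=x$ on $[-1,3]$. The functional
$\tau(\phi)=\int\kappa(\theta)\zeta(\phi(\theta))d\theta$ is a clock: if
$u_0=\va$, then $\tau(u_t)=t$ for $t\in[0,2]$.

For $n\ge1$ put $c_n=8^{-n^2}$ and $I_n=[p_n,p_{n-1}]$, where $p_n=1+2^{-n}$.
By rescaling two fixed smooth functions, choose a probability density $\psi_n$
supported inside the first half of $I_n$, and a function $0\le b_n\le1$
supported inside the second half and equal to $1$ on an interval of length
$2^{-n-2}$. Let $s_0$ be smooth, with $s_0=0$ on $[1,\infty)$ and
$-1\le s_0(t)\le\min\{0,t-\frac12\}$ on $[0,1]$. With
$g=\frac32+\frac1\pi\arctan$ and $\tau=\tau(\phi)$, define
\[
M(\phi)=\tau-s_0(\tau)-\sum_{n\ge1}c_nb_n(\tau)\int_{-6}^0\psi_n(\tau+\theta)
\,g(\phi(\theta))\,d\theta .
\]
The derivatives of order $k$ of the $n$th term are $O(c_n2^{(k+1)n})$, so $M$ is
smooth with bounded derivatives. All the kernels are smooth and are supported
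inside $(-6,0)$ whenever they contribute. So $\frac d{dt}M(u_t)$ is a functional
of the same kind, and $M$ satisfies (D). Let $\eta=\rho\circ M$, where
$\rho\in C_b^\infty(\R)$ takes values in $[\frac14,6]$ and $\rho(y)=y$ on
$[\frac12,2]$.

For $t\in[0,1]$ the delayed time is $s_0(t)\in[-1,0]$, so the delay term
vanishes. Thus on $[0,1]$ the solution is the Ornstein--Uhlenbeck process
$Z_0$. For $t\in I_n$ the delay term equals
\[
F\big(Z_0(b_n(t)\sigma_n)\big),\qquad
\sigma_n=c_n\int\psi_n(s)\,g(u(s))\,ds\in(c_n,2c_n).
\]

\emph{Step 2: separation.} For $N\ge1$ and $i=1,2$, let $u^{N,i}$ solve
\eqref{ex} with the delay term replaced on $[1,p_N]$ by $0$ if $i=1$, and by
$-1$ if $i=2$. These adapted processes are defined explicitly, on
$I_N,\dots,I_1$ in turn. Let $\sigma_n^i$ be the corresponding values of
$\sigma_n$, and put
\[
\delta_n=(u^{N,2}-u^{N,1})(p_n),\qquad d_n=|\sigma_n^2-\sigma_n^1| .
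\]
Then $\delta_N\ge2^{-N-1}\ge c_N^2$. Let $E_n$ be the event that $|Z_0|\le n$ on
$[0,2]$ and $|Z_0|\le1$ on $[0,2c_n]$. We have $\sum_n\PP(E_n^c)<\infty$.

Let $n\le N$. On the first half of $I_n$ the difference of the two processes is
$\delta_ne^{-(t-p_n)}$. Also $|u^{N,i}|\le|Z_0|+C$. Hence on $E_n$ we have
$d_n\ge c\,n^{-2}c_n|\delta_n|$, and $\delta_{n-1}$ coincides with
\[
\hat\delta_{n-1}=e^{-2^{-n}}\delta_n-\int_{I_n}e^{-(p_{n-1}-t)}
\big[Z_0(b_n(t)\sigma_n^2)-Z_0(b_n(t)\sigma_n^1)\big]dt .
\]
Let $\mathcal G_n$ be generated by the values of $Z_0$ outside $(c_n,4c_n)$. The
variables $\delta_n$ and $\sigma_n^i$ depend only on $Z_0$ on
$[0,2c_{n+1}]\cup[1,2]$, so they are $\mathcal G_n$-measurable. Therefore
$\hat\delta_{n-1}$ is Gaussian conditionally on $\mathcal G_n$.

We claim that its conditional variance is at least $c\,4^{-n}d_n$. By symmetry
let $\sigma_n^1<\sigma_n^2$. Condition further on $Z_0$ outside
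$(\sigma_n^1,\sigma_n^1+2d_n)\subset(c_n,4c_n)$. This can only decrease the
variance, and it fixes the term containing $\sigma_n^1$. What remains is the
integral of an Ornstein--Uhlenbeck bridge against a nonnegative measure. This
measure has an atom of mass at least $e^{-1}2^{-n-2}$ at the midpoint
$\sigma_n^2$. The bridge has nonnegative covariance, and its variance at the
midpoint is $\frac12\tanh d_n$. The claim follows.

The bound on a Gaussian density now gives
\[
\PP\big(|\delta_n|\ge c_n^2,\ |\delta_{n-1}|<c_{n-1}^2\big)
\le q_n:=\PP(E_n^c)+Cn2^nc_{n-1}^2c_n^{-3/2}.
\]
The numbers $q_n$ are summable and do not depend on $N$. Thus
\begin{equation}\label{sep}
\PP(|\delta_m|\ge c_m^2)\ge1-\sum_{n>m}q_n\qquad\text{for all }N>m .
\end{equation}

\emph{Step 3: the limit.} The functions $u^{N,i}-Z_0$ are uniformly Lipschitz.
So a subsequence of $(u^{N,1},u^{N,2},w)$ converges in law to some
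$(u^1,u^2,w)$, and $w$ is a Brownian motion for the joint filtration. The delay
term is bounded and continuous on $\cC$, so $u^1$ and $u^2$ solve \eqref{ex}.
The event in \eqref{sep} is closed, so the bound passes to the limit. Letting
$m\to\infty$ we see that $u^1\ne u^2$ almost surely.

Since $F$ is bounded, Girsanov's theorem shows that the law of $(u,w)$ is the
same for all solutions. If one solution were a measurable function of $w$, then
$u^1$ and $u^2$ would both be this function of $w$. This is a contradiction.
\end{proof}

\appendix
\section{Appendix}

The fractal dimension of a compact set $\mathcal K$ is
$\dim_f\mathcal K=\limsup_{\ep\to0}\ln n(\ep)/\ln(1/\ep)$, where $n(\ep)$ is the
least number of sets of diameter at most $\ep$ which cover $\mathcal K$.

We need Davie's inequality \cite{Davie} in a conditional, Hilbert-valued and
maximal form. We include the time-reversal proof, which is due to
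\cite{FPS,Shaposhnikov}.

\begin{theorem}[Davie's inequality]\label{th:davie}
Let $B$ be an $(\cF_t)$-Brownian motion in $\R^d$, and let $y$ be adapted with
$dy=\beta\,dt+dB$ on $[a,b]$, where $\beta$ is progressive and $|\beta|\le K$.
Let $f(t,\xi,\omega)$ take values in a separable Hilbert space and be measurable
for the product of the Borel $\sigma$-field and $\cF_a$. Let $\|f\|\le\Gamma$,
and let $\Gamma$, $\xi$, $\xi'$ be $\cF_a$-measurable. With $0/0=0$, put
\[
V=\frac{1}{\Gamma|\xi-\xi'|\sqrt{b-a}}\ \sup_{t\in[a,b]}
\Big\|\int_a^t\big[f(s,y(s)+\xi)-f(s,y(s)+\xi')\big]ds\Big\| .
\]
Then $\E[e^{cV^2}\,|\,\cF_a]\le Ce^{K^2(b-a)}$, where $c$ and $C$ depend only on
$d$. If $f$ has a bounded continuous gradient in $\xi$, the same holds with
$\nabla f(s,y(s)+\xi)$ in place of the difference quotient.
\end{theorem}

\begin{proof}
By Girsanov's theorem and the Cauchy--Schwarz inequality it suffices to treat
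$\beta=0$. After conditioning and scaling, $f$ is deterministic, $\Gamma=1$,
$[a,b]=[0,1]$ and $y=B$ with $B(0)=0$.

Suppose first that $f$ is smooth with finite-dimensional range. Let
$\bar B(s)=B(1-s)$. Computing the quadratic covariation of $f(s,B(s))$ and $B^i$
by Riemann sums, we get
\[
\int_0^t\partial_if(s,B(s))\,ds=-\int_0^tf(s,B(s))\,dB^i(s)
-\int_{1-t}^1f(1-s,\bar B(s))\,d\bar B^i(s).
\]
In its own filtration $\bar B$ satisfies $d\bar B=dB'-\bar B(s)(1-s)^{-1}ds$
with a Brownian motion $B'$. So the right side is bounded in terms of the maxima
of two martingales with quadratic variation at most $1$, and of
$\int_0^1|B(s)|s^{-1}ds$. Each of these has $L^p$ norm at most $C\sqrt p$ for
$p\ge2$, independently of the dimension of the range. Integrating along the
segment from $\xi'$ to $\xi$ we get $\|V\|_{L^p}\le C\sqrt p$, which implies the
exponential bound.

A general $f$ is an almost everywhere limit of such fields with the same bound,
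and $B(s)$ has a density. So the estimate extends to $f$ by Fatou's lemma. The
assertion on the gradient follows on letting $\xi'\to\xi$ along the coordinate
axes.
\end{proof}

\begin{lemma}\label{le:lusin}
Suppose that $X_n\to X$ in probability and that $X_n$ has the law of
$\xi_n+B(t_n)+\int_0^{t_n}\beta_n\,ds$. Here $\xi_n\in\R^d$, the times $t_n$
converge to some $t>0$, the processes $\beta_n$ are progressive, and the
variables $\sup_{s\le t_n}|\beta_n(s)|$ are bounded in probability. Then
$\rho(X_n)\to\rho(X)$ in probability for every Borel $\rho:\R^d\to[0,r]$.
\end{lemma}

\begin{proof}
Truncation of $\beta_n$ and Girsanov's theorem give
\[
\PP(X_n\in U)\le\sup_k\PP(\sup|\beta_k|>K)+C_K|U|^{1/2},
\]
where $|U|$ is the Lebesgue measure. For open $U$ this bound also holds for $X$.
By Lusin's theorem, $\rho$ agrees with a continuous function outside an open set
of arbitrarily small measure. The assertion follows.
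\end{proof}

\end{document}
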